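\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Equilateral sets and the Gale transform]{Three-dimensional equilateral sets and the Gale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sch\"urmann and Swanepoel's characterization of the equilateral sets of six and of seven points in three-dimensional normed spaces, and of their result that six equidistant points, but not seven, can occur for a smooth norm.
The central fact is that six antipodal points in $\R^3$ lie in two parallel planes, three in each.
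We derive it by comparing the signs of $2\times2$ determinants in the Gale transform, without distinguishing combinatorial types.
Seven points are then handled by counting facets.
\end{abstract}

\maketitle

\section{Preliminaries}
Throughout, $X^n=(\R^n,\norm{\cdot})$ is a normed space with origin $o$ and unit ball $B$, and $\ipr{\cdot}{\cdot}$ is the Euclidean inner product.
We write $\conv$ for convex hull, $\bd$ for boundary, and $\triangle abc$ for $\conv\{a,b,c\}$.
Sums and differences of sets are taken elementwise.
Every unit vector $u$ has a \emph{norming functional}, that is, a linear $f$ with $f(u)=1$ and $\abs{f(w)}\leq\norm{w}$ for all $w$.

A \emph{dependency} of points $x_1,\dots,x_m$ is a vector $\alpha\in\R^m$ with $\sum\alpha_k=0$ and $\sum\alpha_kx_k=o$.
Thus the dependencies form the orthogonal complement of the space of vectors $(f(x_1),\dots,f(x_m))$, where $f$ ranges over the affine functions.

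Two textbook facts about polytopes will be used.
The boundary of the sum of two convex polygons in parallel planes consists of translates of their sides, taken in the cyclic order of their outer normals.
A $3$-polytope with $m$ vertices has at most $2m-4$ facets, by Euler's formula.

\section{Introduction}
A subset of $X^n$ is \emph{equilateral} if all distances between its distinct points are the same.
Petty \cite{Petty} and Soltan \cite{Soltan} deduced from a theorem of Danzer and Gr\"unbaum \cite{DG} that such a set has at most $2^n$ points.
For strictly convex norms on $\R^3$ the bound drops from eight to five \cite{Gr63, Petty}, and Lawlor and Morgan \cite{LM} conjectured that five is also the bound for differentiable norms.
Sch\"urmann and Swanepoel \cite{SS} showed that the correct bound is six, and described all equilateral sets of six or seven points.
Theorems~\ref{thm1}--\ref{thm4} below are theirs, and our purpose is to prove them more simply.
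Smoothness of a norm always refers to $\R^3\setminus\{o\}$.

\begin{theorem}\label{thm1}
Some $C^\infty$ norm on $\R^3$ has an equilateral set of six points.
\end{theorem}

\begin{theorem}\label{thm2}
No differentiable norm on $\R^3$ has an equilateral set of more than six points.
\end{theorem}

An \emph{affine regular octahedron} is a translate of $\conv\{\pm e_1,\pm e_2,\pm e_3\}$ for a basis $e_1,e_2,e_3$.
A planar convex hexagon $p_1\dots p_6$, in which adjacent sides may be collinear, is \emph{semiregular} if its sides have equal length in the norm and $p_1+p_3+p_5=p_2+p_4+p_6$.

\begin{theorem}\label{thm3}
A six-point set $S\subset X^3$ is equilateral precisely when one of the following holds.
\begin{enumerate}
\item $S$ is homothetic to $\{\pm e_1,\pm e_2,\pm e_3\}$ for a basis $e_1,e_2,e_3$ such that all twelve edges of $\conv\{\pm e_1,\pm e_2,\pm e_3\}$ lie in $\bd B$.
\item $S$ is homothetic to the set of vertices of two triangles $T$ and $T'$ in parallel planes, all of whose sides have length $1$, such that $T-T'$ is a semiregular hexagon of side length $1$ contained in a two-dimensional face of $B$.
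\end{enumerate}
In both cases $S$ splits into two triples lying in parallel planes.
\end{theorem}

For $\lambda\in[0,1]$ put
\[ S_\lambda=\{(0,0,\lambda),(0,1,0),(0,1,1),(1,0,0),(1,0,1),(1,1,0),(1,1,1)\} \]
and $P_\lambda=\conv(S_\lambda-S_\lambda)$.
Listing the differences shows that $P_\lambda$ is the convex hull of the points
\[
\begin{array}{llll}
\pm(-1,1,1), & \pm(1,-1,1), & \pm(-1,0,1), & \pm(1,0,1),\\
\pm(0,1,1), & \pm(0,1,-1), & \pm(1,1,-\lambda), & \pm(1,1,1-\lambda),
\end{array}
\]
which is how it is defined in \cite{SS}.

\begin{theorem}\label{thm4}
A seven-point set $S\subset X^3$ is equilateral precisely when, for some linear map $\varphi$ and some $\lambda\in[0,1]$, the set $\varphi(S)$ is homothetic to $S_\lambda$ and $P_\lambda\subseteq\varphi(B)\subseteq[-1,1]^3$.
\end{theorem}

The hard part is to find the two parallel planes in Theorem~\ref{thm3}.
In \cite{SS} this is done by classifying the antipodal sets of five points, separating the combinatorial types of the convex hull of six, and examining projections of the difference body case by case.
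Bisztriczky and B\"or\"oczky \cite{BB} obtained the parallel planes independently, under the weaker hypothesis of edge-antipodality. (For their work we rely on the accounts in \cite{SS, MMNST}.)

Our proof of this step, Theorem~\ref{sixpoints}, treats all configurations at once.
The Gale transform of the six points consists of six vectors in the plane.
We number them in cyclic order and show that the first, third and fifth add up to zero.
Gale transforms are a classical tool for polytopes with few vertices \cite[Sections~5.4 and 6.3]{Gr03}, although we need no more than their definition.
The only geometric input is an elementary inequality for dependencies (Lemma~\ref{dependency}).
A strict form of this inequality appears in recent work of Yang \cite[Section~3.2]{Yang}, who applies it to six points spanning four dimensions and quotes \cite{SS} for three dimensions.

There are two further simplifications.
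For seven points, a count of facets replaces the enumeration of graphs in \cite{SS}.
For Theorem~\ref{thm1} we keep the six points of \cite{SS}, but write down the unit ball instead of smoothing a polytope as in \cite{Ghomi}.
The route through antipodal sets, and the final distinction according to whether $T$ and $-T'$ are translates, follow \cite{SS}.

Theorem~\ref{thm1} is proved in Section~\ref{smoothsection}, the parallel planes are found in Section~\ref{antipodalsection}, and the other three theorems are deduced in Section~\ref{lastsection}.

\section{Six equidistant points for a smooth norm}\label{smoothsection}
We define the unit ball by a sum of convex functions that vanish near zero, a standard device in smooth renorming.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take a Euclidean equilateral triangle of side $1$ in the plane $z=0$, and a copy rotated by $30^\circ$ in the plane $z=1$.
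Let $S$ consist of their vertices.
If $a$ and $b$ are distinct vertices of one triangle, then $\ipr{\cdot}{a-b}$ maps the vertices of that triangle to the endpoints and the midpoint of an interval of length $1$.
It maps the other triangle onto an interval of length $\sqrt3/2$.
Add a multiple of $z$ to this functional so that the second interval lies in the interior of the first.

The six sides give linear functionals $f_1,\dots,f_6$ in this way. Let $f_0=z$.
For each nonzero $w\in S-S$, exactly one of the numbers $\abs{f_k(w)}$ equals $1$, and the others are smaller.
Let $c\in(0,1)$ bound all these smaller values.
Choose an even convex $C^\infty$ function $\psi$ with $\psi=0$ on $[-c,c]$ and $\psi(1)=1$. (Integrate twice a suitable even nonnegative $C^\infty$ function with zero set $[-c,c]$.)
Put
\[ F(w)=\sum_{k=0}^6\psi(f_k(w)),\qquad B=\{w:F(w)\leq1\}. \]
Then $B$ is a closed, convex, symmetric neighborhood of $o$.
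It is bounded because the $f_k$ span the dual space, so it is the unit ball of a norm.
Where $F(w)=1$, convexity gives $\ipr{\nabla F(w)}{w}\geq F(w)-F(o)=1$.
Hence $\bd B=\{F=1\}$, and the implicit function theorem, applied to $F(w/t)=1$, shows that $t=\norm{w}$ is $C^\infty$ for $w\neq o$.
Since $F=1$ on $(S-S)\setminus\{o\}$, the set $S$ is equilateral.
\end{proof}

\section{Antipodal sets in three-space}\label{antipodalsection}
A finite set $S$ is \emph{antipodal} if for all distinct $x,y\in S$ there is an affine function $f$ with $f(x)=0$, $f(y)=1$ and $f(S)\subseteq[0,1]$.
An equilateral set is antipodal \cite{Petty, Soltan}: scale the distance to $1$, and add a constant to a norming functional of $y-x$.

\subsection{Dependencies}
\begin{lemma}\label{dependency}
A nonzero dependency $\alpha$ of an antipodal set has at least two positive entries.
If it has exactly two, and $\alpha_k$ is one of them, then $\alpha_k+\alpha_j\geq0$ for every $j$.
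\end{lemma}
\begin{proof}
Take any $i,j$ with $\alpha_i>0>\alpha_j$, and let $f$ be as in the definition, with $f(x_i)=0$ and $f(x_j)=1$.
Both assertions follow from
\[ 0=\sum_\ell\alpha_\ell f(x_\ell)\leq\alpha_j+\sum_{\ell\neq i,\ \alpha_\ell>0}\alpha_\ell. \qedhere\]
\end{proof}

This gives the well-known description of planar antipodal sets.

\begin{lemma}\label{planar}
In an antipodal set, no three points are collinear, any four coplanar points form a parallelogram, and no five points are coplanar.
\end{lemma}
\begin{proof}
By Lemma~\ref{dependency} applied to $\pm\alpha$, a nonzero dependency has at least four nonzero entries, and if it has exactly four, they have the same absolute value.
This proves the first two assertions.
If $a,b,c,d,e$ were coplanar, then $d$ and $e$ would be two of the points $a+b-c$, $a-b+c$, $-a+b+c$.
Their midpoint would be one of $a,b,c$, giving three collinear points.
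\end{proof}

\subsection{Six points}
\begin{theorem}[\cite{BB, SS}]\label{sixpoints}
An antipodal set of six points in $\R^3$ consists of the vertices of two triangles $T$ and $T'$ in distinct parallel planes.
\end{theorem}
\begin{proof}
The points $x_1,\dots,x_6$ are not coplanar, so their dependencies form a two-dimensional space.
Write a basis of this space as the rows of a $2\times6$ matrix.
The columns $g_1,\dots,g_6\in\R^2$ are a \emph{Gale transform} of the points.
They add up to $o$, and for each nonzero $u\in\R^2$ the vector $(\det(u,g_k))_{k=1}^6$ is a nonzero dependency.
No $g_k$ is zero, for otherwise the other five points would have two independent dependencies and would be coplanar.

Number the points so that $g_1,\dots,g_6$ are in counterclockwise order, breaking ties arbitrarily, and read indices modulo $6$.
By Lemma~\ref{dependency}, each open half plane bounded by a line through $o$ contains $g_k$ for at least two indices $k$.
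So the counterclockwise angle from $g_i$ to $g_{i+2}$ is less than $\pi$, and
\begin{equation}\label{order}
\det(g_i,g_{i+1})\geq0,\qquad\det(g_i,g_{i+2})\geq0\qquad\text{for all }i.
\end{equation}

Put $s_i=g_i+g_{i+2}+g_{i+4}$, so that $s_{i+1}=-s_i$.
We claim that
\begin{equation}\label{signs}
\begin{aligned}
\det(g_i,g_{i+3})\leq0&\quad\Longrightarrow\quad\det(g_i,s_i)\geq0,\\
\det(g_i,g_{i+3})\geq0&\quad\Longrightarrow\quad\det(g_i,s_i)\leq0.
\end{aligned}
\end{equation}
By cyclic symmetry we may take $i=1$.
Consider the dependency $\alpha_k=\det(g_1,g_k)$.
By \eqref{order},
\[ \alpha_1=0,\qquad\alpha_2,\alpha_3\geq0,\qquad\alpha_5,\alpha_6\leq0, \]
and we have $\det(g_1,s_1)=\alpha_3+\alpha_5$.
If $\alpha_4\leq0$, then Lemma~\ref{dependency} shows that the positive entries are exactly $\alpha_2$ and $\alpha_3$, and that $\alpha_3+\alpha_5\geq0$.
If $\alpha_4\geq0$, the same argument for $-\alpha$ gives $\alpha_3+\alpha_5\leq0$.
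This proves \eqref{signs}.

Any two opposite indices can be named $i$ and $i+3$ in such a way that $\det(g_i,g_{i+3})\leq0$.
Apply the first line of \eqref{signs} to $i$ and the second to $i+3$.
Since $s_{i+3}=-s_i$, both $\det(g_i,s_i)$ and $\det(g_{i+3},s_i)$ are nonnegative.
Thus the dependency $\mu_k=\det(g_k,s_1)$ satisfies
\begin{equation}\label{opposite}
\mu_k\mu_{k+3}\geq0\qquad\text{for all }k.
\end{equation}

Suppose that $s_1\neq o$.
The positive entries of $\mu$ correspond to the $g_k$ in an open half plane, so they are cyclically consecutive and there are at least two of them.
The same is true of the negative entries.
If, say, $\mu_1,\mu_2>0$, then two consecutive ones among $\mu_3,\mu_4,\mu_5,\mu_6$ are negative.
One of these is $\mu_4$ or $\mu_5$, contrary to \eqref{opposite}.

Hence $g_1+g_3+g_5=o$.
In other words, $(1,0,1,0,1,0)$ is orthogonal to all dependencies, so it is the list of values of an affine function at $x_1,\dots,x_6$.
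Take $T=\triangle x_1x_3x_5$ and $T'=\triangle x_2x_4x_6$.
\end{proof}

The cyclic order in this proof has a geometric meaning.
Let $\Pi$ be the plane through $o$ parallel to $T$ and $T'$.

\begin{lemma}\label{alternate}
The outer unit normals in $\Pi$ of the sides of $T$ and $-T'$ can be listed in cyclic order as $n_1,\dots,n_6$, with neighbors allowed to coincide, so that $n_1,n_3,n_5$ belong to $T$ and $n_2,n_4,n_6$ belong to $-T'$.
\end{lemma}
\begin{proof}
Each $v\in\Pi$ has unique representations
\[ v=\alpha_1x_1+\alpha_3x_3+\alpha_5x_5=\alpha_2(-x_2)+\alpha_4(-x_4)+\alpha_6(-x_6) \]
with $\alpha_1+\alpha_3+\alpha_5=\alpha_2+\alpha_4+\alpha_6=0$.
The linear map $v\mapsto\alpha$ is injective, so it is an isomorphism of $\Pi$ onto the space of dependencies.
As a function of $v$, the entry $\alpha_k$ is the linear part of a barycentric coordinate of $T$ (for odd $k$) or of $-T'$ (for even $k$).
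Therefore $\alpha_k=-c_k\ipr{n_k}{v}$, where $c_k>0$ and $n_k$ is the outer unit normal of the side opposite the corresponding vertex.
So the vectors $-c_kn_k$, written in an orthonormal basis of $\Pi$, are also a Gale transform.
They differ from the $g_k$ by a linear isomorphism, which preserves or reverses cyclic order.
\end{proof}

\section{Proofs of Theorems~\ref{thm2}, \ref{thm3} and \ref{thm4}}\label{lastsection}
\begin{proof}[Proof of Theorem~\ref{thm3}]
In case (1), the nonzero differences of the points $\pm\frac12e_i$ are vertices and edge midpoints of the octahedron, so they are unit vectors.
In case (2), each nonzero difference of vertices is a side vector of one of the triangles or lies in $\pm(T-T')\subset\bd B$.
Thus both conditions are sufficient.

Conversely, let $S$ be equilateral with distance $1$, and take $T$, $T'$ and $n_1,\dots,n_6$ from Theorem~\ref{sixpoints} and Lemma~\ref{alternate}.
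Then $T-T'$ is a hexagon $p_1\dots p_6$ whose sides come alternately from $T$ and from $-T'$.
They have length $1$, and $(p_2-p_1)+(p_4-p_3)+(p_6-p_5)=o$, so the hexagon is semiregular.

For each vertex $a$ of $T$ and each vertex $b$ of $T'$, choose a norming functional of $a-b$.
It maps $S$ into an interval of length $1$.
Hence it attains its maximum over $T$ at $a$, and its maximum over $-T'$ at $-b$.
If one of these nine functionals vanishes on $\Pi$, then it equals $1$ on $T-T'$, and (2) holds.

Suppose that none of them vanishes on $\Pi$.
Let $N_k$ be the closed arc of the unit circle of $\Pi$ from $n_k$ to $n_{k+2}$.
It consists of the outer unit normals at a vertex of $T$ if $k$ is odd, and at a vertex of $-T'$ if $k$ is even.
Restricting the nine functionals to $\Pi$, we see that each odd arc meets each even arc.
In particular $N_k$ meets $N_{k+3}$, which means that $n_{k+2}=n_{k+3}$ or $n_{k+5}=n_{k+6}$.
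Taking $k=1,2,3$, we find that three of the six pairs of neighbors coincide, so there are only three distinct normals.
The triangles $T$ and $-T'$ are therefore positively homothetic, and since their sides have length $1$, they are translates.

It follows that $S$ is centrally symmetric, so it is a translate of a set $\frac12\{\pm e_1,\pm e_2,\pm e_3\}$.
The $e_i$ form a basis because $S$ is not coplanar.
The endpoints and the midpoint of each edge of $\conv\{\pm e_1,\pm e_2,\pm e_3\}$ are nonzero differences of points of $S$, hence unit vectors.
By convexity the whole edge lies in $\bd B$, and (1) holds.
\end{proof}

For seven points we use the following observation.
\begin{lemma}\label{cube}
If $u_1,\dots,u_m$ are unit vectors with $\norm{u_i\pm u_j}\leq1$ for $i\neq j$, then $\norm{\sum\xi_iu_i}\geq\max\abs{\xi_i}$ for all real $\xi_1,\dots,\xi_m$.
\end{lemma}
\begin{proof}
A norming functional $f$ of $u_i$ satisfies $1\pm f(u_j)\leq1$ for $j\neq i$.
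Hence $f(u_j)=0$, and $f(\sum\xi_ju_j)=\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Each nonzero point of $S_\lambda-S_\lambda$ lies in $P_\lambda$ and has a coordinate equal to $\pm1$, so the condition is sufficient.

Conversely, let $S$ be equilateral with distance $1$.
We first show that $S$ is contained in two parallel planes. Suppose it is not.
Five vertices of an affine regular octahedron determine the sixth: they span a pyramid over a parallelogram, and the sixth is the reflection of the apex in the center of the base.
So for at least six points $x\in S$, the set $S\setminus\{x\}$ is not the vertex set of such an octahedron.

For each of these $x$, the preceding proof splits $S\setminus\{x\}$ into triangles $T$ and $T'$, and gives a norming functional $f$ equal to $1$ on $T-T'$.
Since $f(S)$ has diameter at most $1$, the point $x$ lies between the planes of $T$ and $T'$, and by our supposition it lies strictly between them.
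Thus $T$ and $T'$ are parallel facets of $\conv S$.
The pair $\{T,T'\}$ determines $x$, and a facet is parallel to at most one other facet.
So $\conv S$ has at least $12$ facets, whereas it can have at most $2\cdot7-4=10$.

Therefore $S$ lies in two parallel planes.
By Lemma~\ref{planar}, one of them contains four points forming a parallelogram, with side vectors $u$ and $v$, say, and the other contains three points $p,q,r$.
As $u$, $v$ and $u\pm v$ are unit vectors, Lemma~\ref{cube} and convexity give
\begin{equation}\label{square}
\norm{\xi u+\eta v}=\max\{\abs{\xi},\abs{\eta}\}.
\end{equation}
So any two of $p,q,r$ differ by exactly $1$ in the $u$-coordinate or in the $v$-coordinate.
Two of the three pairs use the same coordinate, and we may assume that $q-p$ and $r-p$ both have $u$-coordinate $\pm1$.
The signs agree because $\norm{r-q}=1$, and then $r-q=\pm v$.
Changing the signs of $u$ and $v$ if necessary, we obtain
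\[ q-p=u-\lambda v,\qquad r-p=u+(1-\lambda)v, \]
where $\lambda\in[0,1]$ by \eqref{square}.
Translate $S$ so that $p=\lambda v$, $q=u$ and $r=u+v$, and write the vertex set of the parallelogram as $w+\{o,u,v,u+v\}$.
The linear isomorphism $\varphi$ taking $w,u,v$ to the standard basis $e_1,e_2,e_3$ maps $S$ onto $S_\lambda$.

It follows that $P_\lambda\subseteq\varphi(B)$.
Each $e_i$ belongs to $S_\lambda-S_\lambda$, so it is a unit vector of the norm with unit ball $\varphi(B)$.
Also $e_i\pm e_j\in P_\lambda$ for $i\neq j$: the point $e_1+e_2$ lies between $(1,1,-\lambda)$ and $(1,1,1-\lambda)$, and the others belong to $S_\lambda-S_\lambda$.
Lemma~\ref{cube} now gives $\varphi(B)\subseteq[-1,1]^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If there are seven equidistant points, then \eqref{square} holds for some $u$ and $v$, and the norm is not differentiable at $u+v$.
\end{proof}

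\end{document}
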